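\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\g}{\Gamma}
\newcommand{\tg}{\widetilde{\Gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cne}{\mathcal{C}_{n,e}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\tcne}{\widetilde{\mathcal{C}}_{n,e}}
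\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tdne}{\widetilde{\mathcal{D}}_{n,e}}
\newcommand{\tf}{\widetilde{\mathcal{F}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ds}[1]{\langle #1\rangle}

\begin{document}

\title{Contact categories of disks over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact structures, categorification, triangulated categories, signs}
\subjclass[2020]{Primary 53D10; Secondary 18G80.}

\begin{abstract}
Honda and Tian embedded the universal cover of the contact category of a disk in a triangulated category over $\F$, and expected this to be possible over every field. We first classify the ways of twisting composition in the contact category by units. Up to rescaling, there is at most one nontrivial twist by signs. We then prove that, over any commutative ring, the embedding exists for this twist and for no other. In particular, in characteristic different from $2$, the untwisted category of a disk with ten marked points has no fully faithful exact functor to any triangulated category. The construction also works over the sphere spectrum.
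\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. One is to find all the ways of inserting signs into the contact category of a disk. The other is to decide, over an arbitrary ground ring, which of the resulting categories embed in a triangulated category.

For $0\le e\le n$, let $\cne$ be the contact category of the disk with $2n+2$ marked points and Euler class $n-2e$. Let $\tcne$ be its universal cover, with shift functor $T$. Working over $\F$, Honda and Tian \cite[Theorem 1.1]{HT} constructed a fully faithful functor from $\tcne$ to a triangulated category $\tdne$ which sends bypass triangles to distinguished triangles and whose image generates. They expected an analogous statement over every field and named signs as the difficulty. We will see that the signs are an actual obstruction, and that there is exactly one way to remove it.

There is at most one tight contact structure on $D^2\times[0,1]$ from one dividing set to another. Call a sequence $(\g_0,\dots,\g_l)$ of nonzero objects of $\cne$ a {\em tight chain} if there is a tight contact structure from each $\g_i$ to $\g_{i+1}$ and their composition is tight. The tight chains are the simplices of a simplicial set $X_{n,e}$.

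Let $k$ be a nonzero commutative ring. A {\em twist} is a normalized $2$-cocycle $\omega$ on $X_{n,e}$ with values in $k^\times$. It defines a $k$-linear category $\tC^\omega_{n,e}(k)$ with the same objects as $\tcne$. Each tight morphism $\xi$ of $\tcne$ spans a free $k$-module. A composition lying over $(\g,\g',\g'')$ is given by $\xi'\circ\xi=\omega(\g,\g',\g'')\,\xi''$ if it is tight, and is zero otherwise. Cohomologous twists differ by a rescaling of the generators, and $\omega=1$ gives the plain $k$-linear contact category.

\begin{thm}\label{thm twists}
The group $H_2(X_{n,e};\Z)$ is $\Z/2$ if $2\le e\le n-2$, and is zero otherwise. For any abelian group $G$, the group $H^2(X_{n,e};G)$ is $\{g\in G~|~g^2=1\}$ in the first case and is trivial in the second.
\end{thm}

Let $\sigma$ represent the unique nontrivial class in $H^2(X_{n,e};\{\pm1\})$ if $2\le e\le n-2$, and let $\sigma=1$ otherwise. Concretely, $\sigma$ takes the value $-1$ on a torus swept out by two disjoint bypass triangles; see Section~\ref{ssec prisms}.

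We call a $k$-linear functor $F$ from $\tC^\omega_{n,e}(k)$ to a $k$-linear triangulated category {\em exact} if $F(Tx)\cong F(x)[1]$ for every object $x$, and $F(z)$ is a cone of $F(x)\to F(y)$ for every bypass triangle $x\to y\to z\to Tx$. This is a weak requirement, which involves no sign convention.

\begin{thm}\label{thm embed}
Let $k$ be a nonzero commutative ring.
\begin{enumerate}
\item There exist a triangulated category $\tdne(k)$ and a fully faithful exact functor $\tf:\tC^\sigma_{n,e}(k)\to\tdne(k)$ which commutes with the shifts and whose image generates $\tdne(k)$ under cones. The image of a bypass triangle is distinguished after its third arrow is multiplied by a sign which is independent of $k$.
\item If $\tC^\omega_{n,e}(k)$ has a fully faithful exact functor to any $k$-linear triangulated category, then $\omega$ is cohomologous to $\sigma$.
\item Let $F:\tC^\sigma_{n,e}(k)\to\cT$ be fully faithful and exact, where $\cT$ is the homotopy category of a pretriangulated dg category over $k$. Then there is a fully faithful triangle functor $\Phi:\tdne(k)\to\cT$ with $\Phi\tf(x)\cong F(x)$ for all $x$. If $F$ commutes with the shifts up to natural isomorphism, then $\Phi\circ\tf\cong F$.
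\end{enumerate}
\end{thm}

Thus the expectation of \cite{HT} is correct once the contact category is twisted by $\sigma$. Without the twist it fails in all but the following cases.

\begin{cor}\label{cor untwisted}
The untwisted category $\tC^1_{n,e}(k)$ has a fully faithful exact functor to a $k$-linear triangulated category if and only if $2=0$ in $k$ or $\min(e,n-e)\le1$.
\end{cor}

Our construction applies without change to the sphere spectrum $\bS$.

\begin{thm}\label{thm sphere}
There is a stable $\infty$-category generated by objects $E_\g$, one for each nonzero object of $\cne$, with the following properties. The mapping spectrum from $E_\g$ to $E_{\g'}$ is a shift of $\bS$ if $(\g,\g')$ is tight, and is zero otherwise. The composition of two generators is a generator if the corresponding chain is tight, and is null otherwise. Up to shifts, every bypass triangle gives a cofiber sequence.
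\end{thm}

The category $\tdne(k)$ consists of complexes of projective modules over the $k$-form of the algebra $R_{n,e}$ of \cite{HT}, which is a higher Auslander algebra of type $A$. Dyckerhoff, Jasso and Lekili \cite{DJL} identified the perfect derived categories of these algebras, over any commutative ring, with partially wrapped Fukaya categories of symmetric products of a disk. Their theorem concerns only the target of $\tf$. Cooper's formal contact categories \cite{Co} are defined over $\F$. In the decategorified setting, Honda, Kazez and Mati\'c \cite[Theorem 7.6]{HKM} showed that contact classes over $\Z$ have an unavoidable sign ambiguity, and Mathews \cite{M2} studied these signs for disks. Theorem~\ref{thm twists} plays a role similar to the existence and uniqueness of sign assignments for grid diagrams \cite{MOST}.

We do not use the embedding theorem of \cite{HT}, so for $k=\F$ we obtain a new proof of it. We do borrow from \cite[Section 8.3]{HT} the idea of reducing $n$ by a bypass triangle next to the boundary. The function $m$ below, its bypass relation, and the operations of adding and capping off boundary arcs appear in \cite{M1}. The decomposition of the target which we use is an algebraic form of the stop removal sequence in \cite{DJL}. The value $-1$ comes from the anticommuting square in Verdier's $3\times3$ lemma \cite[1.1.11]{BBD}.

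\s\n{\em Organization of the paper.}
Section~\ref{sec disk} sets up the combinatorics of $X_{n,e}$. In Section~\ref{sec twists} we show that a twist is determined by its value on one torus. In Section~\ref{sec D} we define $\tdne(k)$ and construct the objects $E_\g$. The results stated above are deduced in Section~\ref{sec envelope}, which is followed by an index of notation.

\section{Contact category of a disk}\label{sec disk}

\subsection{Dividing sets and bypass triangles}

Number the marked points clockwise by $\Z/(2n+2)$, so that the positive boundary arc with {\em label} $s\in\Z/(n+1)$ runs from $2s$ to $2s+1$. Dividing sets are taken up to isotopy, and those with a closed component are denoted by $0$. The positive regions of a nonzero dividing set partition the labels into {\em blocks}, and this partition determines the dividing set. Objects of $\cne$ have $n-e+1$ blocks. In examples we list the blocks with more than one element, as in $\ds{01|34}$. Let $c_j$ be the boundary parallel arc from $j$ to $j+1$.

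Place $\g$ on $D^2\times\{0\}$ and $\g'$ on $D^2\times\{1\}$. Edge rounding joins the endpoint $j$ of $\g$ to the endpoint $j-1$ of $\g'$ and produces a multicurve on the sphere. Set $m(\g,\g')=1$ if it is connected and $m(\g,\g')=0$ otherwise. Deleting an arc $c_j$ common to $\g$ and $\g'$ does not change $m$.

A {\em hole} is a disk in the interior of $D^2$ with six marked boundary points. A {\em diagram} is a properly embedded $1$-manifold in the complement of one or more holes whose endpoints are all the marked points. A hole has three {\em fillings} by three parallel arcs. They are cyclically ordered by clockwise rotation through $\pi/3$, and a bypass attachment replaces one filling by the next.

Suppose a diagram with one hole has no closed component, and all six strands leaving the hole end on $\partial D^2$. Then we call the cyclically ordered triple $\tau=(\g_0,\g_1,\g_2)$ of its fillings a {\em triangle}, and each $(\g_i,\g_{i+1})$ a {\em bypass}. These are the nontrivial bypass triangles and bypasses of \cite{HT}. Three distinct positive regions $I,J,K$ touch the hole, in clockwise order, and the fillings unite $I$ with $J$, $I$ with $K$, and $J$ with $K$, in this cyclic order.

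\begin{lemma}\label{lem holes}
Let $\g_0,\g_1,\g_2$ be the fillings of a diagram with one hole.
\begin{enumerate}
\item Either they form a triangle, or one is zero and the other two are equal.
\item For any $\Theta$, the sums $\sum_i m(\Theta,\g_i)$ and $\sum_i m(\g_i,\Theta)$ are even.
\item For a triangle, $m(\g_i,\g_i)=m(\g_i,\g_{i+1})=1$ and $m(\g_{i+1},\g_i)=0$.
\item For two triangles, the matrix $m(\g_i,\g'_j)$ either has a zero row or is invariant under $(i,j)\mapsto(i+1,j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two adjacent marked points of a hole are joined in exactly one filling. If they are also joined outside the hole, that filling acquires a closed component and the other two become isotopic. Whenever some strand has both ends on the hole, an innermost such strand joins adjacent points. This proves (1). It also proves (2), since on the sphere every strand leaving the hole returns to it. For (3), delete common boundary parallel arcs until $n=2$ and check directly.

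For (4), consider the sphere with the two holes removed. If a strand returns to the first hole, or if there is a closed curve, then some row vanishes. Otherwise the holes are joined by six parallel strands, and rotating both fillings together is a symmetry of the picture.
\end{proof}

\subsection{Tight chains}

A {\em step} is a pair of nonzero dividing sets which are equal or form a bypass. A {\em path} is a sequence whose consecutive pairs are steps. We need the following facts from contact topology.
\begin{enumerate}
\item[(C1)] There is a tight contact structure from $\g$ to $\g'$ if and only if $m(\g,\g')=1$, and it is then unique (\cite{El}; see \cite[Section 3.2]{HT}).
\item[(C2)] Let $(\g,\g')$ be a step. If $m(\Theta,\g)=m(\Theta,\g')=1$, then $(\Theta,\g,\g')$ is tight. If $m(\g,\Theta)=m(\g',\Theta)=1$, then $(\g,\g',\Theta)$ is tight \cite[Lemma 3.2.1]{HT}.
\item[(C3)] If $m(\g,\g')=1$, then there is a tight path from $\g$ to $\g'$ \cite[Section 2.2.3]{HT}.
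\item[(C4)] Choose a lift $\tg$ to $\tcne$ of each nonzero $\g$. The nonzero objects of $\tcne$ are the $T^i\tg$, and a tight pair lifts to morphisms $T^i\tg\to T^{i+d(\g,\g')}\tg'$. The integers $d(\g,\g')$ form a $1$-cocycle on $X_{n,e}$, and $d[\tau]=1$ for each triangle $\tau$ (\cite{Hu}; see \cite[Section 2.5]{HT}).
\end{enumerate}
Here $[\tau]$ is the $1$-cycle $\sum_i(\g_i,\g_{i+1})$. Let $\widetilde X_{n,e}$ be the $\Z$-cover defined by $d$. Its vertices are the nonzero objects of $\tcne$.

By (C1), a chain $(\dots,\g,\Theta,\g',\dots)$ is tight if and only if both $(\g,\Theta,\g')$ and the chain with $\Theta$ omitted are tight. We use this rule and (C2) freely to insert terms into tight chains. By induction they give, for a path $(\g_0,\dots,\g_l)$,
\begin{equation}\label{eq path}
(\Theta,\g_0,\dots,\g_l)\mbox{ is tight}\iff m(\Theta,\g_i)=1\mbox{ for all }i,
\end{equation}
and similarly with $\Theta$ at the end. Together with (C3), this expresses tightness in terms of $m$ and bypasses.

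Write $X=X_{n,e}$, and let $X(c_j)$ be the full subcomplex on the dividing sets which contain $c_j$. It follows that deleting $c_j$ identifies $X(c_j)$ with $X_{n-1,e}$ for $j$ even, and with $X_{n-1,e-1}$ for $j$ odd. Likewise the rotation $j\mapsto j+1$ identifies $X_{n,e}$ with $X_{n,n-e}$, and a reflection of the disk reverses triangles and tight chains.

\subsection{Caps}

Let $n\ge1$. Joining the endpoints $j$ and $j+1$ of $\g$ outside the disk gives a dividing set $p_j\g$ with $2n$ endpoints. For $\g\ne0$, it is zero exactly when $c_j\subset\g$. Let $R_j\g$ (resp.\ $L_j\g$) be the dividing set which contains $c_{j+1}$ (resp.\ $c_{j-1}$) and has the same image under $p_j$ as $\g$. When $p_j\g\ne0$ these operations act on partitions as follows.
\begin{itemize}
\item $R_{2s}$ moves $s$ to the block of $s+1$, and $L_{2s}$ moves $s$ to the block of $s-1$.
\item $R_{2s+1}$ and $L_{2s+1}$ unite the blocks of $s$ and $s+1$, and then split off the singleton $\{s+1\}$ and $\{s\}$, respectively.
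\end{itemize}
Since $p_j$, $R_j$, $L_j$ act near the boundary, they take the fillings of a hole to the fillings of a hole. Moreover $(R_j\g,\g,L_{j+1}\g)$ are the fillings of a hole placed next to the boundary, across the strands which end at $j,j+1,j+2$.

After edge rounding, an arc $c_{j+1}$ of the source acts on the target as $p_j$, and an arc $c_{j-1}$ of the target acts on the source as $p_j$. Therefore
\begin{equation}\label{eq adjoint}
\begin{gathered}
m(\Theta,\g)=m(\Theta,R_j\g)\ \mbox{ if }c_{j+1}\subset\Theta,\\
m(\g,\Theta)=m(L_j\g,\Theta)\ \mbox{ if }c_{j-1}\subset\Theta,\\
m(R_j\g,R_j\g')=m(p_j\g,p_j\g')=m(L_j\g,L_j\g').
\end{gathered}
\end{equation}
Let $X^j$ be the set of tight chains $(\g_0,\dots,\g_l)$ with $m(p_j\g_0,p_j\g_l)=1$.

\begin{lemma}\label{lem retract}
$X^j$ is a subcomplex of $X$. The maps $R_j$ and $L_j$ are deformation retractions of $X^j$ onto $X(c_{j+1})$ and $X(c_{j-1})$, respectively.
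\end{lemma}

\begin{proof}
Write $R=R_j$. For a chain in $X^j$ we claim that
$$(R\g_0,\dots,R\g_i,\g_i,\dots,\g_l)$$
is tight for each $i$. For $i=0$ this follows from (C2), since $m(R\g_0,\g_l)=1$ by \eqref{eq adjoint}. Given the claim for $i$, we have $m(R\g_i,R\g_{i+1})=m(R\g_i,\g_{i+1})=1$. So we may omit $\g_i$ and insert $R\g_{i+1}$, which proves the claim.

The case $i=l$ shows that $X^j$ is closed under faces. The displayed chains lie in $X^j$ and form a simplicial homotopy from $R$ to the identity. The proof for $L_j$ is obtained by reflection.
\end{proof}

\subsection{The triangle at the boundary}

Let $\cA$, $\cB$, $\cM$ be the sets of nonzero dividing sets which contain $c_{2n}$, contain $c_{2n+1}$, and contain neither. Thus $\cA$ is the image of the map $\alpha$ which adds a singleton $\{n\}$ to a partition of $\{0,\dots,n-1\}$, and $\cB$ is the image of the map $\beta$ which adds $n$ to the block of $0$. Set
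$$a=L_{2n+1},\qquad b=R_{2n},\qquad r=R_{2n-1}.$$
Then $a$ fixes $\cA$ and kills $\cB$, while $b$ fixes $\cB$ and kills $\cA$. Each $\g\in\cM$ lies in the triangle $\Delta_\g=(b\g,\g,a\g)$, where $b\g\in\cB$ and $a\g\in\cA$. The map $r$ fixes $\cA$ and takes values in $\cA\cup\{0\}$. By \eqref{eq adjoint}, $m$ vanishes on $\cB\times\cA$.

For nonzero $\g,\g'$, let
$$\epsilon=(\epsilon_a,\epsilon_b,\epsilon_c)=\big(m(a\g,a\g'),\,m(b\g,b\g'),\,m(a\g,b\g')\big).$$
By Lemma~\ref{lem holes}(2), the matrix of $m$ with rows $b\g,\g,a\g$ and columns $b\g',\g',a\g'$ is
\begin{equation}\label{eq matrix}
\begin{pmatrix}
\epsilon_b&\epsilon_b&0\\
\epsilon_b+\epsilon_c&\epsilon_a+\epsilon_b+\epsilon_c&\epsilon_a\\
\epsilon_c&\epsilon_a+\epsilon_c&\epsilon_a
\end{pmatrix}\pmod 2 .
\end{equation}
{\em The value $\epsilon=(1,1,0)$ does not occur.} Indeed, it would force $\g,\g'\in\cM$, and the matrix would contradict Lemma~\ref{lem holes}(4). Hence each edge $(\g,\g')$ of $X$ has one of four {\em types}:
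$$\mbox{A}:(1,0,0),\qquad\mbox{B}:(0,1,0),\qquad\mbox{AB}:(1,1,1),\qquad\mbox{C}:(0,0,1).$$
The edges of type C are those which lie in neither $X^{2n+1}$ nor $X^{2n}$. For such an edge, $(\g,a\g,b\g',\g')$ is tight by \eqref{eq matrix} and (C2).

\subsection{Prisms and the torus}\label{ssec prisms}

Call $j$ {\em admissible} for a triangle $\tau$ if no vertex of $\tau$ contains $c_j$. Then $p_j\tau$, $R_j\tau$, $L_j\tau$ are triangles by Lemma~\ref{lem holes}(1), and $\tau$ lies in $X^j$.

Let $\overline\tau$ be the dividing set obtained by filling the hole so as to unite all three regions $I,J,K$. It has $n-e$ blocks. The integer $2s+1$ is admissible for $\tau$ if and only if $s$ and $s+1$ lie in different blocks of $\overline\tau$.

\begin{defn}[Prism]
Take a diagram with two holes, and fill the second hole in two consecutive ways. If the resulting triples of fillings $\tau=(\g_i)$ and $\tau'=(\g'_i)$ of the first hole are both triangles, we say that they form a {\em prism} $P:\tau\to\tau'$.
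\end{defn}

For example, there are prisms $R_j\tau\to\tau\to L_j\tau$ whenever $j$ is admissible for $\tau$. A bypass $(\g,\g')$ with $\g,\g'\in\cM$ gives a prism $\Delta_\g\to\Delta_{\g'}$.

\begin{lemma}\label{lem prism}
$\mbox{}$
\begin{enumerate}
\item If $n-e\ge2$, then each triangle has an odd admissible $j$, and the two ends of a prism have a common one.
\item For a prism $\tau\to\tau'$, the triples $(\g_i,\g_{i+1},\g'_{i+1})$ and $(\g_i,\g'_i,\g'_{i+1})$ are tight. They lie in $X^j$ whenever $j$ is admissible for both $\tau$ and $\tau'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $\overline\tau$ has at least two blocks. For a prism, $(\overline\tau,\overline{\tau'})$ is a step, and we may assume that it is a bypass. Then there is a partition with blocks $I',J',K',\dots$ from which $\overline\tau$ is obtained by uniting $I',J'$ and $\overline{\tau'}$ by uniting $I',K'$. If there is a fourth block, choose $s$ in it with $s+1$ outside it. If not, $I',J',K'$ are cyclic intervals, and we choose $s$ so that one of $s,s+1$ is in $J'$ and the other is in $K'$. In both cases $j=2s+1$ works.

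(2) We use induction on $n$. If $n=2$, each of the two diagrams consists of six strands from the first hole to $\partial D^2$. At least three strands avoid the second hole, so both diagrams match the marked points in the same way. Hence $\g_i=\g'_i$ and the triples are tight. No $j$ is admissible in this case.

If $n>2$, a common admissible $j$ exists by (1) and the symmetry $e\leftrightarrow n-e$. For any such $j$, the inductive hypothesis for the prism $p_j\tau\to p_j\tau'$ and \eqref{eq adjoint} show that $m(R_j\g_i,-)=1$ on $\g_i,\g_{i+1},\g'_i,\g'_{i+1}$. Both claims now follow from \eqref{eq path} and \eqref{eq adjoint}.
\end{proof}

A prism therefore gives a homotopy in $X$ between the loops $\tau$ and $\tau'$, and a $2$-chain
$$[P]=\sum_{i\in\Z/3}\big((\g_i,\g_{i+1},\g'_{i+1})-(\g_i,\g'_i,\g'_{i+1})\big),\qquad\partial[P]=[\tau]-[\tau'].$$

\s\n{\bf The torus.}
Let $(n,e)=(4,2)$. Join a first hole by positive strips to the labels $0,1,2$, and a second hole to the labels $3,4,0$. The nine fillings are the partitions generated by one of $01,02,12$ and one of $03,04,34$. We obtain three triangles of the first hole, cyclically joined by three prisms. These form a torus in $X_{4,2}$. Let $\bt$ be its fundamental cycle, the sum of the three chains $[P]$. Exchanging the roles of the holes turns $\bt$ into $-\bt$.

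For $2\le e\le n-2$ we regard $\bt$ as a cycle in $X_{n,e}$ by means of the embedding $\alpha^{n-e-2}\beta^{e-2}$.

\begin{lemma}\label{lem sphere}
The homology class of $\bt$ is in the image of $H_2(\widetilde X_{n,e};\Z)$.
\end{lemma}

\begin{proof}
Let $\tau=(\ds{014},\ds{01|24},\ds{012})$. Then
$$L_0\tau=(\ds{014},\ds{024},\ds{04|12}),\qquad L_5\tau=(\ds{014},\ds{01|34},\ds{013})$$
are the two coordinate circles of the torus through $\ds{014}$. The prisms $\tau\to L_0\tau$ and $\tau\to L_5\tau$ fix this vertex, so the two circles represent the same element of $\pi_1(X_{4,2})$. The map from the torus therefore extends over a disk attached along their difference. The torus with this disk attached is homotopy equivalent to $S^2\vee S^1$. Hence $\bt$ is homologous to a sphere, which lifts to the cover.
\end{proof}

\section{Twists of $\cne$}\label{sec twists}

In this section cochains are normalized and take values in an abelian group $G$, written multiplicatively. The coboundary is $\delta$. Our goal is the following half of Theorem~\ref{thm twists}.

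\begin{prop}\label{prop upper}
Let $\omega$ be a $2$-cocycle on $X_{n,e}$. If $\min(e,n-e)\le1$, then $\omega$ is a coboundary. Otherwise $\omega(\bt)^2=1$, and $\omega$ is a coboundary if $\omega(\bt)=1$.
\end{prop}

For $e=0$ or $n$ the complex $X$ is a point, so we assume $0<e<n$.

\subsection{The first homology}

Let $X(\cA)$, $X(\cB)$, $W$ be the full subcomplexes on $\cA$, $\cB$, $\cA\cup\cB$. A chain in $W$ either lies in $X(\cB)$ or starts in $\cA$. In the latter case it lies in $X^{2n-1}$ by \eqref{eq adjoint}. Hence
\begin{equation}\label{eq W}
W=W'\cup X(\cB),\qquad\mbox{where } W'=W\cap X^{2n-1}.
\end{equation}
By Lemma~\ref{lem retract}, $r$ is a deformation retraction of $W'$ onto $X(\cA)$. The map $\beta$ identifies $V=W'\cap X(\cB)$ with the subcomplex $X^{2n-1}$ of $X_{n-1,e-1}$. So $V$ deformation retracts onto a copy of $X_{n-2,e-1}$.

\begin{lemma}\label{lem H1}
The complex $X$ is connected, and any two triangles are related by a sequence of prisms. The group $H_1(X;\Z)$ is infinite cyclic, generated by any triangle.
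\end{lemma}

\begin{proof}
We use induction on $n$. For $n=2$ there is only one triangle. For $n>2$, assume by symmetry that $n-e\ge2$. A triangle $\tau$ has an odd admissible $j$. It is joined by a prism to $R_j\tau\subset X(c_{j+1})$, for which $j+2$ is admissible. Continuing in this way we reach $X(\cA)\cong X_{n-1,e}$. Hence all triangles are related by prisms, and they have infinite order in homology by (C4).

By \eqref{eq W}, induction and the Mayer--Vietoris sequence, $W$ is connected and $H_1(W)$ is generated by triangles. The edges $(b\g,\g)$ show that $X$ is connected. Let $t$ be a $1$-cocycle, with arbitrary coefficients, which is trivial on all triangles. After changing it by a coboundary, $t=1$ on $W$ and on the edges $(b\g,\g)$. Then $t(\g,a\g)=1$ since $t[\Delta_\g]=1$. The homotopies of Lemma~\ref{lem retract} give $t=1$ on $X^{2n}$ and $X^{2n+1}$. The chains $(\g,a\g,b\g',\g')$ give $t=1$ on the edges of type C. So triangles generate $H_1(X)$.
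\end{proof}

\subsection{Potentials}

\begin{defn}[Potential]
A {\em potential} for $\omega$ is a $G$-valued function $\phi$ on triangles such that $\omega[P]=\phi(\tau)/\phi(\tau')$ for every prism $P:\tau\to\tau'$.
\end{defn}

A coboundary $\delta t$ has the potential $\tau\mapsto t[\tau]$. The main step of the classification is the converse.

\begin{prop}\label{prop potential}
If $\omega$ has a potential $\phi$, then $\omega=\delta t$ for a cochain $t$ with $t[\tau]=\phi(\tau)$ for all $\tau$.
\end{prop}

\begin{proof}
It is enough to show that $\omega=\delta t$ for some $t$. Then $\phi(\tau)/t[\tau]$ is a constant $\lambda$ by Lemma~\ref{lem H1}, and we replace $t$ by $t\lambda^d$. We argue by induction on $n$. In Steps 1--3 we repeatedly replace $\omega$ by $\omega/\delta t$ and $\phi(\tau)$ by $\phi(\tau)/t[\tau]$. Note that a primitive of $\omega$ on a deformation retract of a subcomplex extends to a primitive on that subcomplex.

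\s\n{\bf Step 1.}
By induction, $\omega$ has primitives $t'$ on $X(\cA)$ and $t''$ on $X(\cB)$ which agree with $\phi$ on triangles. Extend $t'$ to $W'$. For a triangle $\tau$ in $V$, the prism $r\tau\to\tau$ lies in $W'$. Hence $t'[\tau]=\phi(\tau)=t''[\tau]$. By Lemma~\ref{lem H1}, $t'/t''$ is a coboundary on $V$. After changing $t''$ by a coboundary, the two primitives glue. We may therefore assume that $\omega=1$ on $W$ and that $\phi=1$ on the triangles in $X(\cA)$ and $X(\cB)$.

\s\n{\bf Step 2.}
Choose primitives $t_a$ on $X^{2n+1}$ and $t_b$ on $X^{2n}$ which are trivial on $X(\cA)$ and $X(\cB)$, respectively. Using coboundaries of functions supported on $\cM$, arrange that
$$t_a(\g,a\g)=1,\qquad t_b(b\g,\g)=\phi(\Delta_\g)\qquad(\g\in\cM).$$
For a bypass $(\g,\g')$ in $\cM$, the three squares of the prism $P:\Delta_\g\to\Delta_{\g'}$ lie in $X^{2n}$, $X^{2n+1}$ and $W$. Thus
$$\omega[P]=\frac{\phi(\Delta_\g)}{\phi(\Delta_{\g'})}\cdot\frac{t_b(\g,\g')}{t_a(\g,\g')},$$
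and so $t_a(\g,\g')=t_b(\g,\g')$. By (C3), any edge of $X^{2n}\cap X^{2n+1}$ refines to a tight path, which lies in the same subcomplex. Hence $t_a=t_b$ on the whole intersection. We may now also assume that $\omega=1$ on $X^{2n}\cup X^{2n+1}$ and that $\phi(\Delta_\g)=1$.

\s\n{\bf Step 3.}
Attach a symbol $\xi(\g,\g')$ to each edge, and multiply along tight chains by the rule $\xi(\g',\g'')\xi(\g,\g')=\omega(\g,\g',\g'')\xi(\g,\g'')$. This is associative, and rescaling the symbols changes $\omega$ by a coboundary. Rescale the symbols of type C so that
$$\xi(\g,\g')=\xi(b\g',\g')\,\xi(a\g,b\g')\,\xi(\g,a\g).$$
This changes no edge of $W\cup X^{2n}\cup X^{2n+1}$.

Suppose that $(\g_0,\g_1,\g_2)$ is tight and $(\g_0,\g_1)$ has type C. Then so does $(\g_0,\g_2)$. The chain $(\g_0,a\g_0,b\g_1,\g_1,\g_2)$ is tight, and so is $(\g_0,a\g_0,b\g_1,b\g_2,\g_2)$. Since $\omega=1$ on $X^{2n}$ and on $W$,
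$$\xi(\g_1,\g_2)\xi(\g_0,\g_1)=\xi(b\g_2,\g_2)\,\xi(b\g_1,b\g_2)\,\xi(a\g_0,b\g_1)\,\xi(\g_0,a\g_0)=\xi(\g_0,\g_2).$$
Thus $\omega(\g_0,\g_1,\g_2)=1$. The symmetric computation applies if $(\g_1,\g_2)$ has type C.

\s\n{\bf Step 4.}
Call a tight triple {\em good} if $\omega=1$ on it. We show that all tight triples are good. So far we know:
\begin{enumerate}
\item[(0)] $(\g_0,\g_1,\g_2)$ is good unless $(\g_0,\g_2)$ has type C and the other two edges do not.
\end{enumerate}
This covers all triples which start in $\cB$ or end in $\cA$, and all triples $(\g,a\g,\Theta)$ and $(\Theta,b\g,\g)$. If three faces of a tight quadruple are good, then so is the fourth. In the arguments below, the faces which are not mentioned are good by (0).

\s\n(i) {\em If $\g\in\cM$ and $r\g\ne0$, then $(rb\g,r\g,\g)$ is good and $(rb\g,\g)$ has type C.}
We have $m(a\g,rb\g)=m(a\g,b\g)=1$, so $r\Delta_\g=(rb\g,r\g,a\g)$ is a triangle in $X(\cA)$. Since $\phi=1$ at both ends of the prism $r\Delta_\g\to\Delta_\g$, the value of $\omega$ on this prism is $1$. Five of its six triples are good by (0), and the sixth is $(rb\g,r\g,\g)$. The type is C because $m(rb\g,a\g)=0$ by Lemma~\ref{lem holes}(3).

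\s\n(ii) {\em A tight triple $(\g_0,\g_1,\g)$ with $\g_0,\g_1\in\cA$ is good.}
By (0) we may assume that $\g\in\cM$, that $(\g_0,\g)$ has type C, and that $(\g_1,\g)$ does not. The tight quadruple $(\g_0,\g_1,r\g,\g)$ reduces the claim to $(\g_0,r\g,\g)$. Since $m(\g_0,rb\g)=m(\g_0,b\g)=1$, the quadruple $(\g_0,rb\g,r\g,\g)$ is tight. It reduces the claim to (i).

\s\n(iii) {\em A tight triple whose last two terms lie in $\cB$ is good.}
The reflection which fixes the point $2n+1$ reverses chains and prisms and exchanges $\cA,a$ with $\cB,b$. It preserves (0) and the normalization of $\phi$. Hence it turns (ii) into (iii).

\s\n(iv) {\em A tight triple $(\g_0,\g,\g_2)$ with $\g_0\in\cA$ is good.}
By (0) and (ii) we may assume that $\g\in\cM$. The quadruple $(\g_0,r\g,\g,\g_2)$ and (ii) reduce the claim to $(r\g,\g,\g_2)$. By Lemma~\ref{lem holes}(2) for $r\Delta_\g$, either $m(a\g,\g_2)=1$ or $m(rb\g,\g_2)=1$. Accordingly, one of
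$$(r\g,\g,a\g,\g_2),\qquad(rb\g,r\g,\g,\g_2)$$
is tight. Its other three faces are good by (0), (i) and (ii).

\s\n(v) {\em A tight triple $(\g_0,\g_1,\g_2)$ in which $(\g_1,\g_2)$ is a step is good.}
We may assume that $(\g_0,\g_2)$ has type C and $(\g_0,\g_1)$ does not. If $(\g_0,\g_1)$ has type A, then $(\g_0,a\g_0,\g_1,\g_2)$ is tight by \eqref{eq matrix}, and the claim follows from (iv). If it has type B, then $(\g_0,b\g_1,\g_1,\g_2)$ and $(\g_0,b\g_1,b\g_2,\g_2)$ are tight, and the claim follows from (iii).

Type AB is impossible. In that case $(a\g_0,b\g_1,b\g_2)$ and $(a\g_0,b\g_0,b\g_1)$ would be tight by (C2). Then $(a\g_0,b\g_0,b\g_1,b\g_2)$ would be tight, whereas $m(b\g_0,b\g_2)=0$.

\s
Finally, given any tight triple $(\g_0,\g_1,\g_2)$, choose a tight path $\g_1=\Theta_0,\dots,\Theta_l=\g_2$. By (v) and the quadruples $(\g_0,\g_1,\Theta_i,\Theta_{i+1})$, induction on $i$ shows that every $(\g_0,\g_1,\Theta_i)$ is good.
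\end{proof}

\subsection{Reduction to small disks}

For a label $s$, write $Y_s=X^{2s+1}$. Then $X(c_{2s})$ is a deformation retract of both $Y_{s-1}$ and $Y_s$. Suppose that $n-e\ge2$ and that $\omega=\delta t_s$ on $Y_s$ for every $s$. By Lemma~\ref{lem prism}, every triangle and every prism lies in some $Y_s$. Hence $\omega$ has a potential, and is a coboundary, provided that
\begin{equation}\label{eq agree}
t_s[\tau]=t_{s'}[\tau]\quad\mbox{whenever $\tau$ lies in both $Y_s$ and $Y_{s'}$.}
\end{equation}

\begin{lemma}\label{lem reduce}
If $n-e\ge3$ and $\omega$ is a coboundary on $X(\cA)$, then it is a coboundary on $X$. The same holds if $e\ge3$ and $\omega$ is a coboundary on $X(\cB)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first statement. Going around the disk, we see that $\omega$ has a primitive $t_s$ on every $Y_s$. By Lemma~\ref{lem H1}, the cocycle $t_s/t_{s-1}$ takes the same value on all triangles in $X(c_{2s})$. Multiplying $t_1,\dots,t_n$ in turn by cocycles $\lambda^d$, we make this value $1$ for $1\le s\le n$.

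Given $\tau$, form the graph whose vertices are the blocks of $\overline\tau$, with an edge between the blocks of $s$ and $s+1$ for each $s$ such that $\tau\subset Y_s$. We first prove \eqref{eq agree} when $0\le s'<s\le n$ are nonparallel edges, by induction on $s-s'$.

Let $\tau_1=L_{2s+1}\tau$. The partition $\overline{\tau_1}$ arises from $\overline\tau$ by uniting the ends of the edge $s$ and splitting off $\{s\}$. So $s$ and $s-1$ are edges for $\tau_1$. If $s'<s-1$, then $s'$ is also an edge for $\tau_1$, and it is not parallel to $s-1$. By our normalization and induction, $t_s[\tau_1]=t_{s-1}[\tau_1]=t_{s'}[\tau_1]$. The prism $\tau\to\tau_1$ lies in both $Y_s$ and $Y_{s'}$, so $t_s[\tau]=t_{s'}[\tau]$.

The graph is connected and has $n-e\ge3$ vertices. Given two parallel edges, there is therefore a third edge parallel to neither. This proves \eqref{eq agree} in general.
\end{proof}

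\subsection{The remaining cases}

\begin{lemma}\label{lem small}
Every $2$-cocycle on $X_{2,1}$, $X_{3,1}$ or $X_{3,2}$ is a coboundary.
\end{lemma}

\begin{proof}
The complex $X_{2,1}$ is a circle, and $X_{3,2}\cong X_{3,1}$. In $X_{3,1}$, the function $m(\ds{01},-)$ is nonzero exactly on $\ds{01},\ds{02},\ds{03}$. The function $m(\ds{02},-)$ is nonzero exactly on $\ds{02},\ds{03},\ds{12},\ds{13}$. By \eqref{eq path}, the nondegenerate tight triples are the four rotations of each of
$$(\ds{02},\ds{03},\ds{13}),\qquad(\ds{01},\ds{02},\ds{03}).$$
We can solve $\delta t=\omega$ on the first family by adjusting $t$ on the rotations of $(\ds{02},\ds{03})$. We then solve it on the second family using the rotations of $(\ds{01},\ds{03})$, each of which occurs in only one triple.
\end{proof}

\begin{lemma}\label{lem 42}
Proposition~\ref{prop upper} holds for $X_{4,2}$.
\end{lemma}

\begin{proof}
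By Lemma~\ref{lem small}, $\omega$ is a coboundary on each $X(c_j)$, so it has primitives $t_s$ on $Y_s$ for $s\in\Z/5$. For a triangle $\tau$, the partition $\overline\tau$ consists of two cyclic intervals. Let $Z(\tau)$ be the one which does not contain the hole. It has one or two elements.

If $Z(\tau)=\{s\}$, then $\tau$ lies only in $Y_{s-1}$ and $Y_s$. As before, $x_s=t_s[\tau]/t_{s-1}[\tau]$ depends only on $s$. There is exactly one triangle with $Z(\tau)=\{s,s+1\}$. It lies only in $Y_{s-1}$ and $Y_{s+1}$, and we set $y_s=t_{s+1}[\tau]/t_{s-1}[\tau]$.

Consider a closed sequence of prisms $\tau_{i-1}\to\tau_i$, where the $i$th prism lies in $Y_{s_i}$. The value of $\omega$ on the resulting $2$-cycle is
\begin{equation}\label{eq loop}
\prod_i t_{s_{i+1}}[\tau_i]\big/t_{s_i}[\tau_i].
\end{equation}
The complex $X(c_7)\cong X_{3,1}$ contains four triangles. The prisms $\tau\to L_j\tau$ of $X_{3,1}$, with $j$ odd, join them in a closed sequence along which $Z$ runs through $\{2\},\{1\},\{0\},\{3,4\}$. These prisms lie in $Y_1,Y_0,Y_4,Y_2$. Since $\omega$ is a coboundary on $X(c_7)$, formula \eqref{eq loop} gives
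\begin{equation}\label{eq oct}
x_0x_1x_2\,y_3=1.
\end{equation}
The rotations of this relation hold as well.

Along the three prisms of $\bt$, the set $Z$ runs through $\{4\},\{3\},\{3,4\}$, and the prisms lie in $Y_3,Y_2,Y_4$. By \eqref{eq loop} and \eqref{eq oct},
$$\omega(\bt)=y_3/(x_3x_4)=(x_0x_1x_2x_3x_4)^{-1}.$$
Define $\bt'$ like $\bt$, but with the second hole joined to $2,3,4$. Its fillings are $23,24,34$, so $Z$ runs through the same sequence and $\omega(\bt')$ is given by the same expression. This expression is invariant under rotation, and rotating $\bt'$ by three labels gives $-\bt$. Hence $\omega(\bt)=\omega(\bt)^{-1}$.

Replacing $t_s$ by $t_s\lambda^d$ multiplies $x_s$ by $\lambda$ and divides $x_{s+1}$ by $\lambda$. If $\omega(\bt)=1$, we can thus make all $x_s=1$. Then all $y_s=1$ by \eqref{eq oct}, so \eqref{eq agree} holds.
\end{proof}

Proposition~\ref{prop upper} follows from Lemmas~\ref{lem reduce}, \ref{lem small} and \ref{lem 42}.

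\section{Definition of $\tdne(k)$ and the objects $E_\g$}\label{sec D}

In this section $k$ is either a nonzero commutative ring or the sphere spectrum $\bS$. In a triangulated category, $\Hom^*(E,E')=\bigoplus_i\Hom(E,E'[i])$ is viewed as a graded module over $k$ or over $\pi_*\bS$. It has {\em rank $1$} if it is free on one homogeneous element, called a {\em generator}, and {\em rank $0$} if it vanishes. If $\End^*(E)$ has rank $1$, then the identity is a generator. We write $E\simeq E'$ for isomorphism up to shift.

\subsection{The categories}

Let $\cP_n$ be the following pointed category. Its objects are a zero object and the subsets of $\{1,\dots,n\}$. There is one nonzero morphism $\{i_1<\dots<i_e\}\to\{j_1<\dots<j_e\}$ if
\begin{equation}\label{eq interlace}
i_1\le j_1<i_2\le j_2<\dots<i_e\le j_e,
\end{equation}
and there are no other nonzero morphisms. A composition of nonzero morphisms is nonzero whenever its source and target satisfy \eqref{eq interlace}. By \cite[Proposition 5.1 and Corollary 5.2]{HT}, the subsets of size $e$ span the algebra $R_{n,e}$ over $\F$. Here $I$ corresponds to the {\em basic} dividing set with one block $I\cup\{0\}$ and all other blocks singletons.

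For a ring $k$, let $\tD_n(k)$ be the bounded homotopy category of finite direct sums of objects $P_I$, where $\Hom(P_I,P_J)$ is free on the nonzero morphisms $I\to J$. For $k=\bS$, take the stable subcategory of spectral presheaves on $\cP_n$ generated by the $P_I=\Sigma^\infty\cP_n(-,I)$, and let $\tD_n(\bS)$ be its homotopy category. In both cases $\tdne(k)$ is the triangulated subcategory generated by the $P_I$ with $|I|=e$. For $k=\F$ this is the category of \cite{HT}.

Pointed functors and their natural transformations extend to the categories $\tD_n(k)$, termwise for a ring and by left Kan extension for $\bS$. Define $\alpha,\beta:\cP_{n-1}\to\cP_n$ by $\alpha I=I$ and $\beta I=I\cup\{n\}$. Checking on generators, we see that their extensions are fully faithful, that their images generate $\tD_n(k)$, and that $\Hom^*(\beta E',\alpha E)=0$. Hence every $E\in\tD_n(k)$ lies in a functorial distinguished triangle
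$$\bb E\to E\to\ba E\to\bb E[1],$$
where $\ba$ and $\bb$ are triangle functors onto the images of $\alpha$ and $\beta$. The functor $\ba$ extends the pointed functor which kills the subsets containing $n$.

Let $n\ge2$. For $J\subset\{1,\dots,n-1\}$, the object $\alpha\beta\alpha^{-1}\ba J$ of $\cP_n$ is $J\cup\{n-1\}$ if $n-1\notin J$, and is zero otherwise. The morphisms $J\cup\{n-1\}\to J\cup\{n\}$ form a natural transformation $\alpha\beta\alpha^{-1}\ba\to\beta$. By \eqref{eq interlace} it induces a bijection on morphisms out of any $\alpha I$. We obtain a functor $\br$ from the image of $\beta$ to the image of $\alpha$, with a natural map $\br B\to B$, such that
\begin{equation}\label{eq r}
\br\beta=\alpha\beta\alpha^{-1}\ba,\qquad\Hom^*(\alpha E,\br B)\xrightarrow{\ \sim\ }\Hom^*(\alpha E,B).
\end{equation}
The matching identity $r\beta=\alpha\beta\alpha^{-1}a$ holds for dividing sets. Both sides give zero if $n-1$ and $0$ are in one block, and otherwise unite their blocks and add the singleton $\{n\}$.

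\subsection{Realizations}

\begin{defn}[Realization]
A {\em realization} of $\cne$ in a triangulated category assigns an object $E_\g$ to each dividing set, with the zero dividing set sent to $0$, so that:
\begin{enumerate}
\item[(R1)] $\Hom^*(E_\g,E_{\g'})$ has rank $m(\g,\g')$;
\item[(R2)] for each triangle $(\g_0,\g_1,\g_2)$, the cone of a generator of $\Hom^*(E_{\g_0},E_{\g_1})$ is a shift of $E_{\g_2}$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem realization}
In a realization, all three maps of the distinguished triangle in {\em (R2)} are generators. The composition of generators from $E_\Theta$ to $E_\g$ and from $E_\g$ to $E_{\g'}$ is a generator if $(\Theta,\g,\g')$ is tight, and is zero otherwise.
\end{lemma}

\begin{proof}
Apply $\Hom^*(E_\Theta,-)$ to the distinguished triangle. By Lemma~\ref{lem holes}(2), one of the three terms vanishes, so the map between the other two is an isomorphism. Taking $\Theta=\g_i$ proves the first claim. It also follows that a generator for a bypass acts as an isomorphism on $\Hom^*(E_\Theta,-)$ whenever source and target are nonzero.

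Choose a tight path from $\g$ to $\g'$. Taking $\Theta=\g$, we see that the composition of generators along the path is a generator. For general $\Theta$, this composition acts on $\Hom^*(E_\Theta,-)$ as an isomorphism if $m(\Theta,-)=1$ along the whole path, and as zero otherwise. Now apply \eqref{eq path}.
\end{proof}

\begin{prop}\label{prop exist}
There is a realization of $\cne$ in $\tdne(k)$ which sends the basic dividing sets to the objects $P_I$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $e$ at once. For $n\ge1$ we also prove:
\begin{enumerate}
\item[($*$)] $\ba E_\g\simeq E_{a\g}$, and $\ba$ takes a generator of $\Hom^*(E_\g,E_{\g'})$ to a generator whenever $m(\g,\g')=m(a\g,a\g')=1$. The same holds for $\bb$ and $b$.
\end{enumerate}
For $n\le1$ all dividing sets are basic and everything is clear. Let $n\ge2$.

\s\n{\bf Step 1.}
Set $E_{\alpha\g}=\alpha E_\g$ and $E_{\beta\g}=\beta E_\g$. By \eqref{eq r} and ($*$) for $n-1$, we have $\br E_\g\simeq E_{r\g}$ for $\g\in\cB$. Moreover, for $\g,\g'\in\cB$, the functor $\br$ takes generators to generators whenever $m(\g,\g')=m(r\g,r\g')=1$. Comparing \eqref{eq r} with \eqref{eq adjoint}, we obtain (R1) on $\cA\cup\cB$.

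We claim that generators compose to a generator along each tight triple in $\cA\cup\cB$. This holds by induction if the triple lies in $\cB$. Otherwise it starts in $\cA$, and $r$ takes it to a tight triple in $\cA$ by Lemma~\ref{lem retract}. The isomorphisms \eqref{eq r} and the naturality of $\br B\to B$ identify the composition with a composition of generators along this new triple. The claim follows by induction.

\s\n{\bf Step 2.}
For $\g\in\cM$, define $E_\g$ to be the cone of a generator of $\Hom^*(E_{a\g},E_{b\g})$. Then $\ba E_\g\simeq E_{a\g}$ and $\bb E_\g\simeq E_{b\g}$. For $\Theta\in\cA\cup\cB$, the map
$$\Hom^*(E_\Theta,E_{a\g})\to\Hom^*(E_\Theta,E_{b\g})$$
is an isomorphism when both sides are nonzero, by (C2) and Step 1. By Lemma~\ref{lem holes}(2), $\Hom^*(E_\Theta,E_\g)$ therefore has rank $m(\Theta,\g)$. In the same way $\Hom^*(E_\g,E_\Theta)$ has rank $m(\g,\Theta)$.

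Now let $\g,\g'\in\cM$. We know (R1) for all entries of \eqref{eq matrix} except the central one. Since $\epsilon\ne(1,1,0)$, one of the four entries next to the center is zero. The long exact sequence of that row or column identifies $\Hom^*(E_\g,E_{\g'})$ with the opposite entry, up to shift. That entry has rank $m(\g,\g')$ by Lemma~\ref{lem holes}(2). This proves (R1).

If $m(\g,\g')=m(a\g,a\g')=1$, then $m(\g,b\g')=0$ by \eqref{eq matrix}. Hence
$$\Hom^*(E_\g,E_{\g'})\to\Hom^*(E_\g,\ba E_{\g'})\cong\Hom^*(\ba E_\g,\ba E_{\g'})$$
is an isomorphism. The argument for $\bb$ is dual, and ($*$) follows.

\s\n{\bf Step 3.}
It remains to prove (R2). Let $(\g_0,\g_1,\g_2)$ be a triangle, and let $C$ be the cone of a generator $f$ from $E_{\g_0}$ to $E_{\g_1}$. Then $\Hom^*(E_{\g_0},C)=0$. Also $\Hom^*(E_{\g_1},E_{\g_0})=0$ by (R1). So, up to shift,
$$\End^*(C)\cong\Hom^*(E_{\g_1},C)\cong\End^*(E_{\g_1}),$$
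and every element of $\End^*(C)$ is a multiple of the identity.

The dividing sets $a\g_i$ are the fillings of a hole. By ($*$), $\ba f$ is a generator unless $a\g_0$ or $a\g_1$ is zero. If the $a\g_i$ form a triangle, then $\ba C\simeq E_{a\g_2}$ by induction. In the other case of Lemma~\ref{lem holes}(1) the same conclusion is immediate. Similarly $\bb C\simeq E_{b\g_2}$. This finishes the proof if $\g_2\in\cA\cup\cB$.

If $\g_2\in\cM$, we must show that $\partial$ is a generator in the triangle
$$\bb C\xrightarrow{\iota}C\xrightarrow{\pi}\ba C\xrightarrow{\partial}\bb C[1].$$
Let $\gamma$ generate $\Hom^*(\ba C,\bb C)$. The endomorphism $\iota\gamma\pi$ is a multiple of the identity and is killed by $\ba$, so it is zero. Hence $\iota\gamma$ factors through $\partial$. Since $\Hom^*(\bb C,C)$ consists of multiples of $\iota$, we get $\iota(\gamma-\lambda\partial)=0$ for a scalar $\lambda$. Then $\gamma-\lambda\partial$ is the composition of $\partial$ with an element of $\End^*(\ba C)$, which is again a scalar. Thus $\gamma$ is a multiple of $\partial$, and $\partial$ is a generator.
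\end{proof}

\section{$\tdne(k)$ as the triangulated envelope}\label{sec envelope}

Theorem~\ref{thm sphere} is the case $k=\bS$ of Proposition~\ref{prop exist} and Lemma~\ref{lem realization}. From now on $k$ is a nonzero commutative ring.

\subsection{The functor defined by a realization}\label{ssec functor}

Let $E$ be a realization of $\cne$ in any $k$-linear triangulated category. By Lemma~\ref{lem realization}, the degrees of the generators form a $1$-cocycle on $X_{n,e}$ with value $1$ on each triangle. It is cohomologous to $d$ by Lemma~\ref{lem H1} and (C4). After shifting the objects $E_\g$, we can therefore choose generators
$$g(\g,\g'):E_\g\to E_{\g'}[d(\g,\g')],\qquad g(\g,\g)=\operatorname{id}.$$
By Lemma~\ref{lem realization}, their structure constants form a twist $\omega_E$. The assignment $T^i\tg\mapsto E_\g[i]$, $\xi\mapsto g(\g,\g')[i]$ is a fully faithful functor on $\tC^{\omega_E}_{n,e}(k)$ which commutes with the shifts. The image of a bypass triangle is distinguished after its third arrow is multiplied by a unit. (For a bypass triangle containing a zero object this is clear from Lemma~\ref{lem holes}(1).)

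\begin{lemma}\label{lem minus}
If $2\le e\le n-2$, then $\omega_E(\bt)=-1$.
\end{lemma}

\begin{proof}
Restricting along $\alpha^{n-e-2}\beta^{e-2}$, we may assume that $(n,e)=(4,2)$. Consider the triangle
$$(\g_0,\g_1,\g_2)=(\ds{01|34},\ds{02|34},\ds{12|34}).$$
The triangles of the second hole of the torus are the $\Delta_{\g_i}$. So $-\bt$ is the sum of the chains of the prisms $Q_i:\Delta_{\g_i}\to\Delta_{\g_{i+1}}$.

Choose a distinguished triangle
$$N_0\xrightarrow{f_0}N_1\xrightarrow{f_1}N_2\xrightarrow{f_2}N_3=N_0[1]$$
of generators with $N_i\simeq E_{\g_i}$. For $i=0,1,2$, choose distinguished triangles of generators
$$D_i:\quad B_i\xrightarrow{\iota_i}N_i\xrightarrow{\pi_i}A_i\xrightarrow{\partial_i}B_i[1]$$
with $B_i\simeq E_{b\g_i}$ and $A_i\simeq E_{a\g_i}$. By the rotation axiom, $D_3=(\iota_0[1],\pi_0[1],-\partial_0[1])$ is also distinguished.

Since $\Hom^*(B_i,A_{i+1})=0$, each $f_i$ extends to a morphism of triangles $(u_i,f_i,v_i):D_i\to D_{i+1}$. The maps $\iota_{i+1}u_i=f_i\iota_i$ and $v_i\pi_i=\pi_{i+1}f_i$ are generators by Lemmas~\ref{lem prism}(2) and \ref{lem realization}. Hence $u_i$ and $v_i$ are generators.

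For a generator $f$, let $|f|\in k^\times$ be its ratio to the appropriate shift of the chosen generator. Then $|f[1]|=|f|$, and $|f'f|=\omega_E\cdot|f'||f|$ along a tight triple. Put $|D_i|=|\iota_i||\pi_i||\partial_i|$. Apply $|\cdot|$ to the three commutative squares of $D_i\to D_{i+1}$ and multiply. The factors $|u_i|,|f_i|,|v_i|$ cancel, and we find $\omega_E[Q_i]=|D_{i+1}|/|D_i|$. Therefore
$$\omega_E(-\bt)=|D_3|/|D_0|=-1.\qedhere$$
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm twists}]
Since $H_1(X_{n,e})$ is free, $H^2(X_{n,e};G)=\Hom(H_2(X_{n,e}),G)$. Proposition~\ref{prop upper} settles the case $\min(e,n-e)\le1$. In the other case it shows that evaluation on $\bt$ embeds $H^2(X_{n,e};G)$ in $\{g\in G~|~g^2=1\}$.

Let $E$ be the realization over $\Z$ from Proposition~\ref{prop exist}. Then $\omega_E$ takes values in $\{\pm1\}$, and $\omega_E(\bt)=-1$ by Lemma~\ref{lem minus}. Composing $\omega_E$ with homomorphisms $\{\pm1\}\to G$ shows that the embedding is onto. As this holds naturally in $G$, the group $H_2(X_{n,e})$ is $\Z/2$, generated by $\bt$.
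\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm embed}]
(1) For the realization over $\Z$ we can choose the generators so that $\omega_E=\sigma$. The morphism complexes between the $E_\g$ are bounded complexes of free abelian groups with free cohomology, so their cohomology commutes with $\otimes\,k$. Hence the $E_\g\otimes k$ form a realization in $\tdne(k)$ with the same structure constants. Let $\tf$ be the functor of Section~\ref{ssec functor}. The units which appear in the triangles come from $\Z$, so they are signs. The image contains all shifts of the $P_I$, so it generates.

\s\n
(2) By Theorem~\ref{thm twists} we may assume that $2\le e\le n-2$. If $F$ is fully faithful and exact, then $E_\g=F(\tg)$ is a realization whose generators have degrees $d(\g,\g')$. Choose any isomorphisms $F(T^i\tg)\cong E_\g[i]$. Under them each $F(\xi)$ is a unit multiple of some $g(\g,\g')[i]$. These units form a $1$-cochain on $\widetilde X_{n,e}$ whose coboundary is the pullback of $\omega/\omega_E$. By Lemmas~\ref{lem sphere} and \ref{lem minus},
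$$\omega(\bt)=\omega_E(\bt)=-1=\sigma(\bt).$$
So $\omega/\sigma$ is a coboundary by Proposition~\ref{prop upper}.

\s\n
(3) Let $x_I$ be the object with $\tf(x_I)=P_I$, and let $\mathcal G$ be the full dg subcategory of the enhancement of $\cT$ on the objects $F(x_I)$. Both $F$ and $\tf$ are fully faithful and compatible with the shifts on objects. So the cohomology of $\mathcal G$ is concentrated in degree $0$, where it is the category of the $P_I$. The quasi-equivalences $\mathcal G\leftarrow\tau_{\le0}\mathcal G\to H^0(\mathcal G)$ induce equivalences of the homotopy categories of twisted complexes \cite{BK}. This gives a fully faithful triangle functor $\Phi:\tdne(k)\to\cT$ with $\Phi(P_I)\cong F(x_I)$.

The set of objects $x$ with $\Phi\tf(x)\cong F(x)$ is closed under $T^{\pm1}$. If it contains two consecutive terms of a bypass triangle, then it contains the third, because both images are cones of a generator. By induction on $n$, using the triangles $\Delta_\g$, every dividing set is obtained from basic ones by repeatedly completing triangles. Hence the set contains all objects.

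If $F$ commutes with the shifts, choose the isomorphisms $\Phi\tf(x)\cong F(x)$ compatibly with $T$. On morphisms the two functors then differ by a $k^\times$-valued $1$-cocycle on $X_{n,e}$. By Lemma~\ref{lem H1} it is cohomologous to some $\lambda^d$, so its pullback to $\widetilde X_{n,e}$ is a coboundary. Rescaling the isomorphisms makes them natural.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor untwisted}]
By Theorem~\ref{thm embed}(1),(2), the functor exists if and only if $\sigma$ is trivial in $H^2(X_{n,e};k^\times)$. This is always so if $\min(e,n-e)\le1$. Otherwise, by Proposition~\ref{prop upper}, it holds exactly when $\sigma(\bt)=-1$ equals $1$ in $k$.
\end{proof}

\begin{rmk}
Fullness cannot be dropped from Theorem~\ref{thm embed}(2). Over a field and for any $\omega$, the functor $x\mapsto\bigoplus_{\g,i}\Hom(\tg,T^ix)$ to graded vector spaces is faithful. It is exact by Lemma~\ref{lem holes}(2) and (C2).
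\end{rmk}

\begin{rmk}
By \cite{Hu}, the generator of $H_1(X_{n,e})$ is detected by $\pi_3(S^2)$ through the underlying plane fields. It seems likely that $\sigma$ arises in the same way from $\pi_4(S^2)=\Z/2$. We have not proved this, and nothing above depends on it.
\end{rmk}

\section*{Index of notation}

\n $X_{n,e}$, $\widetilde X_{n,e}$: the complex of tight chains and its $\Z$-cover

\n $m$, $d$: the indicator of a tight pair, and the homotopy degree

\n $c_j$, $p_j$: the boundary parallel arc and the cap at the points $j,j+1$

\n $R_j$, $L_j$: the retractions of $X^j$ onto $X(c_{j+1})$ and $X(c_{j-1})$

\n $\cA$, $\cB$, $\cM$: dividing sets containing $c_{2n}$, containing $c_{2n+1}$, containing neither

\n $a$, $b$, $r$: the operations $L_{2n+1}$, $R_{2n}$, $R_{2n-1}$, with algebraic versions $\ba$, $\bb$, $\br$

\n $\Delta_\g$: the triangle $(b\g,\g,a\g)$

\n $\bt$, $\sigma$: the torus class, and the sign twist with $\sigma(\bt)=-1$

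\end{document}
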